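\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\db}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\Large\bf Darboux transformations and localized solutions for a Bogoyavlenskii equation in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Darboux transformations of a (2+1) dimensional Bogoyavlenskii equation that preserve reality, smoothness and decay in all directions. They give finite energy solutions in closed form, and their iterates on the zero solution are dense. The same holds for the KPII equation.
\end{abstract}

\section{Introduction}

Bogoyavlenskii's equation \cite{b90}
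\begin{equation}\label{B}
u_{xt}+\tfrac14u_{xxxy}+u_xu_{xy}+\tfrac12u_{xx}u_y+\tfrac14\partial_x^{-1}u_{yyy}=0
\end{equation}
is the fourth flow of the potential KPII hierarchy. Its local form is
\begin{equation}\label{sys}
u_y=m_x,\qquad u_{xt}+\tfrac14u_{xxxy}+u_xu_{xy}+\tfrac12u_{xx}u_y+\tfrac14m_{yy}=0.
\end{equation}
Est\'evez and Hern\'aez \cite{eh99} found its Lax pair and Darboux transformations. With their spectral parameter set to zero, the pair is $A^\pm\psi^\pm=B^\pm\psi^\pm=0$, where
\begin{equation}\label{lax}
A^\pm=\pm\partial_y-\partial_x^2-u_x,\qquad
B^\pm=\partial_t\pm\tfrac12\partial_y^2+\tfrac12u_y\partial_x-\tfrac14(u_{xy}\mp m_y).
\end{equation}
A {\bf Darboux transformation of rank $r$} uses eigenfunctions $\psi_1^\pm,\dots,\psi_r^\pm$ and a matrix $\Phi$ such that
\begin{equation}\label{Phi}
\begin{aligned}
\partial_x\Phi_{ij}&=\psi_i^+\psi_j^-,\qquad
\partial_y\Phi_{ij}=\psi_{ix}^+\psi_j^--\psi_i^+\psi_{jx}^-,\\
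2\partial_t\Phi_{ij}&=\psi_{ix}^+\psi_{jy}^-+\psi_{iy}^+\psi_{jx}^-
-\psi_{ixy}^+\psi_j^--\psi_i^+\psi_{jxy}^--u_y\psi_i^+\psi_j^- .
\end{aligned}
\end{equation}
The new solution is
\begin{equation}\label{DT}
u'=u+\frac{2\Delta_x}{\Delta},\qquad m'=m+\frac{2\Delta_y}{\Delta},\qquad \Delta=\det\Phi .
\end{equation}
The cases $r=1,2$ appear in \cite{eh99}, where they give one and two line solitons.

The $N$-soliton solutions of (\ref{B}) are in \cite{ytf98}, and lumps have been found for the equation with the opposite sign of the nonlocal term \cite{e13}. For KPII, which shares the heat operator $A^+$, line solitons can be added to a decaying background \cite{bppp01}, and the regular soliton solutions are classified \cite{kw13}. Airy eigenfunctions give further KPII solutions \cite{jt78}, \cite{n81}, the simplest of which are constant along parabolas. Real square integrable solutions come instead from the $\db$ method \cite{abf83}, \cite{w87}, \cite{g97}, \cite{c26}, which requires solving an integral equation. We know of no earlier nonzero example in closed form, for (\ref{B}) or for KPII.

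Call a solution {\bf localized} if it is real and smooth on $\R^3$, tends to zero at infinity with all its derivatives, and has energy $\int u_x^2\,dx\,dy$ bounded in $t$. Sections 2 and 3 adapt the $\db$ method to (\ref{sys}). They assign a localized solution to each element $T$ of a space $\cD$ of rapidly decreasing spectral data, of any size. We then prove the following.

\begin{itemize}
\item Each of these solutions has nonsingular Darboux transformations, depending on a functional parameter, whose results are again localized. The rank is one for $t<0$ and two for $t>0$, and the two halves join smoothly at $t=0$ (Section 4).
\item Finitely many such transformations of $u=m=0$ approximate each of these solutions, uniformly on $\R^3$ and with all derivatives. At any given time, the resulting potentials $u_x$ are dense in real $L^2(\R^2)$ (Section 5).
\item A single transformation of $u=m=0$ gives nonzero localized solutions in closed form. All three statements also hold for KPII, with rank one for both signs of $t$ (Section 6).
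\end{itemize}

Our tool is the Moutard transformation of generalized analytic functions, due to Grinevich and Novikov \cite{gn16}. They applied it in the spectral variable to create point potentials of the two dimensional Schr\"odinger operator \cite{gn20}. The new step here is to apply it in a half-plane and to show that it induces (\ref{DT}). The statement on density in $L^2$ also uses the direct scattering theorem of \cite{g97}, \cite{c26}.

\section{The $\db$ Method}

\subsection{Generalized analytic functions}

Write $k=a+ib$, $\db=\partial/\partial\bar k$ and $\HH=\{b>0\}$. Integrals without a domain are over $\C$, with respect to area. Let $Y=L^{4/3}\cap L^4$, and let $C_0$ be the space of continuous functions on $\C$ that vanish at infinity. Put
\[
\cC F(k)=\frac1\pi\int\frac{F(l)}{k-l},\qquad
IF(k)=\frac1\pi\int\frac{|F(l)|}{|k-l|},\qquad M(F)=\sup_k IF(k).
\]
Both $\cC$ and $I$ are bounded from $Y$ to $C_0$ and from $L^{4/3}$ to $L^4$. We also use the norms $\|F\|_n=\|(1+|k|)^nF\|_{L^4}$. The norm $\|\cdot\|_2$ controls those of $L^1$ and $Y$. If $\|F\|_{N+2}<\infty$, then
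\begin{equation}\label{exp}
\cC F=\sum_{j=1}^N\frac{1}{\pi k^j}\int l^{j-1}F(l)+k^{-N}\cC(l^NF),
\end{equation}
and the last term is $o(|k|^{-N})$.

For $Q\in Y$ consider the conjugate equations
\begin{equation}\label{vek}
\db w=Q\bar w+F,\qquad \db\nu=-\bar Q\bar\nu+G .
\end{equation}
Their solutions satisfy Green's identity
\begin{equation}\label{green}
\Re\db(w\nu)=\Re(F\nu+Gw).
\end{equation}
In particular, $\Im(w\nu\,dk)$ is a closed form when $F=G=0$.

The {\bf similarity principle} \cite{v62} says that a solution $w\in L^4_{\rm loc}$ of $\db w=Q\bar w$ in an open set equals $e^sw_0$, with $w_0$ holomorphic, $s\in C_0$ and $|s|\le M(Q)$. Hence a solution on $\C$ is zero if it lies in $C_0$ or in $L^4$, or if it vanishes on an open set. We call this Liouville's theorem.

The map $w\mapsto\cC(Q\bar w)$ is compact on $C_0$ \cite{v62}. So for $F\in Y$ the first equation (\ref{vek}) has exactly one solution in $C_0$. It obeys
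\begin{equation}\label{bound}
|w|\le e^{2M(Q)}IF .
\end{equation}
To see this at $k_0$, take $\nu=\nu_0/(k-k_0)$, where $\nu_0$ is a bounded solution of $\db\nu_0=-\bar Q\,\bar\nu_0\,(k-k_0)/(\bar k-\bar k_0)$. By the similarity principle, the real linear map $\nu_0(\infty)\mapsto\nu_0(k_0)$ is bijective and $|\nu_0|\le e^{2M(Q)}|\nu_0(k_0)|$. Integrating (\ref{green}) gives $\pi\Re(w\nu_0)(k_0)=-\Re\int F\nu$, and (\ref{bound}) follows. By density, for $F\in L^{4/3}$ there is exactly one solution in $L^4$, with the same bound. In both settings $w$ depends smoothly on $(Q,F)$, since it is obtained by inverting a bounded operator that is affine in $Q$.

\subsection{The fields in terms of the spectral data}

For $X=(x,y,t)$ define
\begin{equation}\label{S}
S=kx+k^2y-\tfrac12k^4t,\qquad e_X=e^{\bar S-S}.
\end{equation}
The phase of $e_X$ is a polynomial in $a,b$ without constant term, whose largest coefficient is comparable to $|X|$. By van der Corput's lemma, $e_X\to0$ weak-$*$ in $L^\infty$ as $|X|\to\infty$. For $F\in C_c^\infty$ the functions $\cC(e_XF)$ therefore tend to zero pointwise. They are also equicontinuous and uniformly $O(1/k)$. By density, $\cC(e_XF)\to0$ in $C_0$ if $F\in Y$, and in $L^4$ if $F\in L^{4/3}$. Applying (\ref{bound}) to $w-\cC(e_XF)$, we find that in the same spaces
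\begin{equation}\label{RL}
\db w=Q\bar w+e_XF\quad\Longrightarrow\quad w\to0\ \text{ as }|X|\to\infty,
\end{equation}
uniformly for $Q$ bounded in $Y$.

Let $\cD_n$ be the real Banach space of functions with $T(\bar k)=\overline{T(k)}$ and $\|T\|_n<\infty$, and let $\cD=\bigcap_n\cD_n$. For $T\in\cD$ the {\bf Jost functions} $\Psi=e^S\mu$ and $\Psi^*=e^{-S}\mu^*$ are defined by
\begin{equation}\label{jost}
\db\Psi=T\bar\Psi,\qquad \db\Psi^*=-\bar T\,\overline{\Psi^*},\qquad \mu,\mu^*\in1+C_0 .
\end{equation}
Thus $\db\mu=Te_X\bar\mu$. By Section 2.1,
\begin{equation}\label{mub}
e^{-M(T)}\le|\mu|\le e^{M(T)},\qquad |\mu-1|\le e^{2M(T)}IT,\qquad \mu(\bar k)=\overline{\mu(k)},
\end{equation}
and likewise for $\mu^*$.

A derivative $\partial_X^\gamma\mu$ solves (\ref{vek}) with $Q=Te_X$. Its source is a sum of terms $pTe_X\partial_X^\delta\bar\mu$, with $p$ a polynomial in $a,b$ and $|\delta|<|\gamma|$. By induction, (\ref{bound}) and (\ref{RL}) show that each $\partial_X^\gamma(\mu-1)$ is bounded in $C_0$, tends to zero as $|X|\to\infty$, and depends continuously on $T\in\cD$, uniformly in $X$. The same is true of $\mu^*$.

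By (\ref{exp}), at $k=\infty$ we have expansions with real coefficients
\begin{equation}\label{muj}
\mu\sim1+\sum_{j\ge1}\frac{\mu_j}{k^j},\qquad
\ell=\ln\mu\sim\sum_{j\ge1}\frac{\ell_j}{k^j},\qquad
\mu_j=\frac1\pi\int k^{j-1}Te_X\bar\mu ,
\end{equation}
which may be differentiated in $X$. We set
\begin{equation}\label{um}
u=-2\ell_1=-2\mu_1,\qquad m=u_x-4\ell_2=u_x-4\mu_2+2\mu_1^2 .
\end{equation}
These fields are real and smooth on $\R^3$. Together with all their derivatives, they vanish at infinity and depend continuously on $T\in\cD$ in the supremum norm.

\section{Lax Pair}

\subsection{Equations for the Jost functions}

The operators (\ref{lax}) are real and do not involve $k$, so $A^+\Psi$ and $B^+\Psi$ solve $\db w=T\bar w$. For large $k$,
\begin{align}
A^+\Psi/\Psi&=\ell_y-\ell_{xx}-\ell_x^2-2k\ell_x-u_x,\label{ric}\\
B^+\Psi/\Psi&=k^2\ell_y+\tfrac12ku_y-\tfrac14(u_{xy}-m_y)+O(1/k).\nonumber
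\end{align}
Both are $O(1/k)$ by (\ref{um}). Liouville's theorem gives $A^+\Psi=B^+\Psi=0$. The coefficients of $k^{-1}$ and $k^{-2}$ in (\ref{ric}) then yield
\begin{equation}\label{cons}
u_y=m_x,\qquad \tfrac14u_x^2=\ell_{2y}-\ell_{2xx}-2\ell_{3x}.
\end{equation}
When $u_y=m_x$, the operator $[A^+,B^+]-u_{xy}A^+$ is multiplication by the left side of the second equation (\ref{sys}). It annihilates $\Psi$, which has no zeros. Hence {\bf $(u,m)$ solves (\ref{sys})}.

Now integrate (\ref{green}) over large discs for the products $\Psi\Psi^*$ and $\Psi_x\Psi^*$. Their coefficients of $1/k$ must vanish. For the coefficients of $\ln\mu^*$ this means $\ell_1^*=-\ell_1$ and $\ell_2^*=-\ell_2-\ell_{1x}$. Thus $u=2\ell_1^*$ and $m=4\ell_2^*-u_x$, and the argument above gives $A^-\Psi^*=B^-\Psi^*=0$.

\subsection{Energy}

We need one half of the Plancherel identity known for KPII (see \cite{c26}), and we include a direct proof. Absorbing the time factor of $e_X$ into $T$, we may take $t=0$. Suppose first that $T\in C_c^\infty(\C\setminus\R)$. On its support $z=x+2ky$ satisfies $|z|\ge cR$, where $R=|(x,y)|$. For smooth $p$ supported there, integration by parts gives
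\[
\int pe_X\bar\mu=\int\frac{p\bar T\mu}{z}+\int e_X\bar\mu\,\partial_k\Big(\frac pz\Big).
\]
Use this with $p=k^{j-1}T$, and again with $p=\partial_k(k^{j-1}T/z)$. Since $\mu\to1$ as $R\to\infty$,
\[
\ell_j=\frac1\pi\int\frac{k^{j-1}|T|^2}{x+2ky}+o(1/R).
\]
Let $\kappa$ be a smooth, radial, nonincreasing cutoff equal to one near the origin. Multiply the second equation (\ref{cons}) by $\kappa(x/\rho,y/\rho)$, integrate by parts and let $\rho\to\infty$. The result is
\[
\frac14\int_{\R^2}u_x^2\,dx\,dy=-\frac1\pi\int k|T|^2\Big(\int_{\R^2}\frac{\kappa_y-2k\kappa_x}{x+2ky}\,dx\,dy\Big).
\]
In the variable $z$ we have $\partial_y-2k\partial_x=-4ib\,\partial_{\bar z}$ and $dx\,dy=d^2z/(2|b|)$. The inner integral is therefore $2\pi i\operatorname{sgn}b$, and the right side is $2\int|b||T|^2$. These data are dense in $\cD$, so Fatou's lemma gives
\begin{equation}\label{energy}
\int_{\R^2}u_x^2\,dx\,dy\le8\int|b|\,|T|^2
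\end{equation}
for all $T\in\cD$ and all $t$. Thus {\bf every $T\in\cD$ defines a localized solution}.

\subsection{Uniqueness of the eigenfunctions}

In this subsection $t=0$ and we assume only $T\in\cD_8$. The arguments of Sections 2.2 and 3.1 then apply to derivatives in $(x,y)$ of order at most two, and still give $A^+\Psi=A^-\Psi^*=0$. Let $k_0\notin\R$, and let $v(x,y)$ be a $C^2$ function such that
\begin{equation}\label{small}
A^+v=0,\qquad e^{-S(k_0)}v\to0,\quad e^{-S(k_0)}v_x\to0\quad\text{as }|(x,y)|\to\infty .
\end{equation}
We show that $v=0$, using an integral of Cauchy--Jost type (compare \cite{bpp16}). Taking real and imaginary parts, we may assume that $v$ is real.

For each $k$ the form $v\Psi^*dx+(v_x\Psi^*-v\Psi_x^*)dy$ is closed. Put $p_1=\Re(k_0-k)$ and $p_2=\Re(k_0^2-k^2)$. The two coefficients of the form are bounded by $\epsilon\,e^{p_1x+p_2y}$ and $(1+|k|)\epsilon\,e^{p_1x+p_2y}$, where $\epsilon(x,y)$ is bounded, independent of $k$, and vanishes at infinity. The vector $(p_1,p_2)$ vanishes only at $k_0$ and $\bar k_0$. Near these points its length is comparable to the distance from them.

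Fix $X_0=(x_0,y_0,0)$. For $k\ne k_0,\bar k_0$, let $J(k)$ be the integral of the form from infinity to $X_0$, along a half-line on which $p_1x+p_2y\to-\infty$. By closedness the choice of half-line is immaterial, and one half-line serves for all nearby $k$. As $v$ is real, $\db J=-\bar T\bar J$. Horizontal and vertical half-lines give
\[
|e^{S(k,X_0)}J(k)|\le C\min\Big(\frac1{|p_1|},\frac{1+|k|}{|p_2|}\Big).
\]
This is $O(1/|k|)$ at infinity, because $|p_1|\le|k|/2$ forces $|p_2|\ge|k|^2/3$ for large $k$. Since $\epsilon\to0$, the same integrals give $J=o(|k-k_0|^{-1})$ near $k_0$, and similarly near $\bar k_0$. By the similarity principle both singularities are removable, and $J\equiv0$.

On the other hand, let $k\to-\infty$ along the real axis. By (\ref{mub}),
\[
|k|e^{S(k,X_0)}J(k)=\int_0^\infty|k|e^{-|k|s}(v\mu^*)(x_0-s,y_0)\,ds\longrightarrow v(x_0,y_0).
\]
Hence {\bf the only solution of (\ref{small}) is $v=0$}.

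In particular, $T\ne0$ implies $u_x\not\equiv0$. Otherwise $v=\Psi-e^S$ would satisfy (\ref{small}) at each nonreal $k$, so that $\mu=1$ and $T=0$.

\section{Darboux Transformations}

\subsection{Transformation of the spectral data}

Let $T\in\cD$. Choose a point $X_0=(x_0,y_0,0)$, and put $S_0=S(k,X_0)$ and $f=\Psi(k,X_0)$. Note that $f$ is real for real $k$. Let $g$ be continuous on $\overline\HH$, with
\begin{equation}\label{g}
\db g=-\bar T\bar g\ \text{ in }\HH,\qquad e^{S_0}g=O(|k|^{-\infty}).
\end{equation}
Here $O(|k|^{-\infty})$ means decay faster than any power. No condition is imposed on the real axis. By (\ref{green}) the function
\begin{equation}\label{omega}
\omega(k)=1+\Im\int_\infty^kfg\,dk
\end{equation}
is well defined on $\overline\HH$ and tends to one at infinity. We call $(X_0,g)$ {\bf admissible} if $\omega>0$ on $\overline\HH$. This can always be achieved by multiplying $g$ by a small real number.

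For an admissible pair we take the Moutard transform of \cite{gn16} in $\HH$ and extend it by reflection:
\begin{equation}\label{mout}
T'=T-\frac{if\bar g}{2\omega}\ \text{ in }\HH,\qquad T'(\bar k)=\overline{T'(k)} .
\end{equation}
Then $T'\in\cD$, so it defines a localized solution $(u',m')$. We now compute this solution in terms of $(u,m)$.

\subsection{The eigenfunctions and the matrix $\Phi$}

Fix one of the half-spaces $t<0$, $t>0$. The directions of fastest decay of $e^S$ in $\overline\HH$ are $\theta_0,\dots,\theta_r$, where
\begin{equation}\label{valleys}
\begin{aligned}
t<0:&\quad r=1,\quad(\theta_0,\theta_1)=(\pi/4,\,3\pi/4),\\
t>0:&\quad r=2,\quad(\theta_0,\theta_1,\theta_2)=(0,\,\pi/2,\,\pi).
\end{aligned}
\end{equation}
For $1\le j\le r$, let $\Gamma_j$ run from infinity to $0$ along the ray $\theta_0$ and return to infinity along the ray $\theta_j$. Let $\chi_j$ be a smooth real function on $\C$, even in $b$. For $|k|\ge1$ we require that it depend only on $\arg k$, and that
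\[
\chi_j=\delta_{ij}\quad\text{where }|\arg k-\theta_i|\le\pi/6,\qquad 0\le i\le r .
\]
Outside these sectors and their mirror images, $\Re S\ge c|k|^4-C$. On $\Gamma_j$, $\Re S\le-c|k|^4+C$. The constants $c,C>0$ are locally uniform in $X$. Since $f$ and $g$ are $O(e^{C|k|^2})$, the integrals
\begin{equation}\label{eig}
\psi_j^+=\Im\int_{\Gamma_j}\Psi g\,dk,\qquad
\psi_j^-=\frac1\pi\Re\int f\Psi^*\,\db\chi_j
\end{equation}
converge with all their derivatives. They are real eigenfunctions of (\ref{lax}).

Let $\eta_j\in C_0$ be the solution of
\[
\db\eta_j=Te_X\bar\eta_j-e^{-S}f\,\db\chi_j .
\]
The source is a smooth function of $X$ with values in $\cD$. So $\eta_j$ has an expansion in powers of $1/k$ with real coefficients, which may be differentiated in $X$. Green's identity for $\eta_j\mu^*$ shows that its first coefficient is $-\psi_j^-$. The function
\begin{equation}\label{E}
E_j=f\chi_j+e^S\eta_j
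\end{equation}
solves $\db E_j=T\bar E_j$ on $\C$ and is real for real $k$.

The term $f\chi_j$ does not depend on $X$. Hence $e^{-S}(E_{jx}+\psi_j^-\Psi)=k\eta_j+\eta_{jx}+\psi_j^-\mu$ vanishes at infinity, and by Liouville's theorem it is zero. Its coefficient of $1/k$ gives
\begin{equation}\label{eta}
\eta_j=-\frac{\psi_j^-}{k}+\frac{\psi_{jx}^--\mu_1\psi_j^-}{k^2}+O(k^{-3}).
\end{equation}
We treat $e^{-S}E_{jy}=k^2\eta_j+o(1)$ and $e^{-S}(E_{jt}+\frac12E_{jyy})=k^2\eta_{jy}+o(1)$ in the same way, using $e^{-S}\Psi_x=k+\mu_1+o(1)$. Altogether,
\begin{equation}\label{Eder}
\begin{gathered}
E_{jx}=-\psi_j^-\Psi,\qquad E_{jy}=\psi_{jx}^-\Psi-\psi_j^-\Psi_x,\\
E_{jt}+\tfrac12E_{jyy}=(\psi_{jxy}^-+\tfrac12u_y\psi_j^-)\Psi-\psi_{jy}^-\Psi_x .
\end{gathered}
\end{equation}
Define
\begin{equation}\label{Phidef}
\Phi_{ij}=\delta_{ij}-\Im\int_{\Gamma_i}E_j\,g\,dk,\qquad 1\le i,j\le r .
\end{equation}
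Integrating (\ref{Eder}) against $g\,dk$ along $\Gamma_i$ shows that $\Phi$ satisfies the three equations (\ref{Phi}).

\subsection{The transformed solution}

Fix $X$. Let $\lambda\in\R$ and $(c_1,\dots,c_r)\in\R^r$ satisfy
\begin{equation}\label{lin}
\sum_j\Phi_{ij}c_j=\lambda\psi_i^+,\qquad 1\le i\le r,
\end{equation}
and put $c_0=0$. On $\overline\HH$ define
\[
F=\lambda\Psi+\sum_jc_jE_j,\qquad
\sigma=\Im\int_{\infty e^{i\theta_0}}^kFg\,dk,\qquad
\Psi'=F-\frac{f\sigma}{\omega}.
\]
Equations (\ref{lin}) say precisely that $\sigma\to c_i$ along each ray $\theta_i$. From $\db\omega=\frac i2\bar f\bar g$ and $\db\sigma=\frac i2\bar F\bar g$ we get
\begin{equation}\label{new}
\db\Psi'=T'\,\overline{\Psi'},\qquad d(\sigma/\omega)=\omega^{-1}\Im(\Psi'g\,dk).
\end{equation}
The function $\Psi'$ is real on the real axis. Its extension by reflection is therefore continuous, and solves the first equation (\ref{new}) on all of $\C$.

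To find its behaviour at infinity, use the conformal coordinate $\zeta=k+O(1/k)$ defined for large $k$ by $S-S_0=-t\zeta^4/2$. It is real for real $k$. The regions
\[
U_i=\{k\in\overline\HH:\ |\arg\zeta-\theta_i|\le\pi/4\},\qquad 0\le i\le r,
\]
cover a neighbourhood of infinity in $\overline\HH$. In $U_i$ we write
\[
\Psi'=(F-c_if)-\frac f\omega(\sigma-c_i\omega).
\]
For large $k\in U_i$, the function $\sum_jc_j\chi_j-c_i$ is nonzero only where $\Re S\ge c|k|^4-C$. Consequently
\[
e^{-S}(F-c_if)=\lambda\mu+\sum_jc_j\eta_j+O(|k|^{-\infty}),
\]
and so $(F-c_if)g=e^{S-S_0}O(|k|^{-\infty})$.

The function $\sigma-c_i\omega$ is a primitive of $\Im((F-c_if)g\,dk)$. It tends to zero along the ray $\theta_i$, and hence along the curve $\arg\zeta=\theta_i$, which is asymptotic to that ray. We reach $k$ by coming in along this curve and then following an arc $|\zeta|={\rm const}$. On this path
\[
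\Re(S-S_0)=-\tfrac12|t|\,|\zeta|^4\cos4(\arg\zeta-\theta_i)
\]
is increasing. It follows that $\sigma-c_i\omega=e^{S-S_0}O(|k|^{-\infty})$. Since $e^{-S_0}f/\omega$ is bounded, we conclude that
\begin{equation}\label{asy}
e^{-S}\Psi'=\lambda\mu+\sum_jc_j\eta_j+O(|k|^{-\infty})
\end{equation}
in each $U_i$, and by reflection in all directions.

Take first $\lambda=0$. By (\ref{asy}) and Liouville's theorem, $\Psi'=0$. By (\ref{new}), $\sigma/\omega$ is then constant. Its limits along the rays are $0,c_1,\dots,c_r$, so all the $c_j$ vanish. Therefore {\bf $\Delta=\det\Phi$ has no zeros}.

We may now take $\lambda=1$ and $c=\Phi^{-1}\psi^+$, where $\psi^\pm$ are the columns formed by (\ref{eig}). By (\ref{asy}), $\Psi'$ is the Jost function of $T'$. Put $P=\psi^-\cdot\Phi^{-1}\psi^+=\Delta_x/\Delta$. Then (\ref{eta}) gives
\[
\mu_1'=\mu_1-P,\qquad \mu_2'=\mu_2-\mu_1P+\psi_x^-\cdot\Phi^{-1}\psi^+ .
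\]
We also have $P_x+P^2=\psi_x^-\cdot\Phi^{-1}\psi^++\psi^-\cdot\Phi^{-1}\psi_x^+$. Substitution in (\ref{um}) yields $u'-u=2P$ and
\[
m'-m=2(P_x+P^2)-4\psi_x^-\cdot\Phi^{-1}\psi^+=2\operatorname{tr}(\Phi^{-1}\Phi_y).
\]
These are the formulas (\ref{DT}), and we have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $T\in\cD$ and let $(X_0,g)$ be admissible. On each half-space $\pm t>0$, formulas (\ref{eig}) and (\ref{Phidef}) define a Darboux transformation of the solution with datum $T$, and $\Delta$ has no zeros. The rank is one for $t<0$ and two for $t>0$. The two transformed solutions are restrictions of a single localized solution on $\R^3$, namely the one with datum (\ref{mout}).}

\section{Hirota's $\tau$-function}

Theorem 1 can be iterated. Let $\cR\subset\cD$ be the set of data reached from $T=0$ in finitely many admissible steps. After $N$ steps, with determinants $\Delta_1,\dots,\Delta_N$, the solution for $t\ne0$ is
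\begin{equation}\label{tau}
u=\frac{2\tau_x}{\tau},\qquad m=\frac{2\tau_y}{\tau},\qquad \tau=\Delta_1\cdots\Delta_N .
\end{equation}
This $\tau$-function has no zeros. We show that the solutions (\ref{tau}) are dense.

\subsection{Infinitesimal transformations}

Fix $n\ge8$ and $T\in\cD_n$. In this subsection $X=(x,y,0)$. The function
\begin{equation}\label{beta}
\beta(k)=\exp\big(-\sqrt{1-ik}\,\big)
\end{equation}
is holomorphic, nonzero and $O(|k|^{-\infty})$ on $\overline\HH$. Put $Q=Te_X\beta/\bar\beta$ in $\HH$ and $Q=0$ elsewhere. Given a complex test function $\varphi$ supported in the open lower half-plane, let $\nu\in C_0$ solve
\[
\db\nu=-\bar Q\bar\nu+\varphi .
\]
Then $g=e^{-S}\beta\nu$ satisfies (\ref{g}) with $X_0=X$. For small real $\varepsilon$ the pair $(X,\varepsilon g)$ is admissible, and in $\HH$ the transformation (\ref{mout}) reads
\begin{equation}\label{step}
T\mapsto T+\frac{\varepsilon V}{1+\varepsilon W},\qquad
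V=-\frac i2\,\bar e_X\mu\bar\beta\bar\nu,\qquad W=\Im\int_\infty^k\beta\mu\nu\,dk .
\end{equation}
We extend $V$ by reflection. For fixed $X$ and $\varphi$, both $V\in\cD_n$ and $W\in L^\infty$ depend continuously on $T\in\cD_n$.

Suppose that a continuous functional on $\cD_n$ annihilates $V$ for every $X$ and $\varphi$. It has the form $D\mapsto\Im\int_\HH h\bar D$, with $(1+|k|)^{-n}h\in L^{4/3}(\HH)$. Put $H=\beta he_X\bar\mu$ in $\HH$ and $H=0$ elsewhere. Our assumption is that $\Re\int H\nu=0$. Let $w\in L^4$ solve
\begin{equation}\label{w}
\db w=Q\bar w+H .
\end{equation}
We show in three steps that $w=0$.

First, $\nu=O(1/k)$ by (\ref{exp}), so $\rho^{-1}\int_{\rho<|k|<2\rho}|w\nu|\to0$. We can thus integrate (\ref{green}) over $\C$, which gives $\Re\int w\varphi=0$ for all $\varphi$. Hence $w$ vanishes in the lower half-plane, for every $X$.

Second, $w$ is a $C^2$ function of $(x,y)$ with values in $L^4$. The function $v=e^Sw$ satisfies
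\[
\db v=1_\HH\big(T(\beta/\bar\beta)\,\bar v+\beta h\bar\Psi\big).
\]
The coefficients do not depend on $X$, and $A^+\bar\Psi=0$. So $A^+v\in L^4_{\rm loc}$ solves the homogeneous equation and vanishes in the lower half-plane. By Liouville's theorem $A^+v=0$.

Third, let $|X|\to\infty$. Since $\mu\to1$ uniformly, (\ref{bound}) and (\ref{RL}) give $w\to0$ in $L^4$. The source in the equation for $w_x$ is
\[
-2ibQ\bar w+1_\HH\,\beta he_X(\bar\mu_x-2ib\bar\mu),
\]
so $w_x\to0$ in $L^4$ as well. To pass to individual values of $k$, note that by Fubini's theorem almost every $k$ satisfies
\[
\frac{(1+|l|)^4T(l)}{k-l}\in L^{4/3}(\C),\qquad
\frac{(1+|l|)^4\beta(l)h(l)}{k-l}\in L^1(\HH)
\]
as functions of $l$. For such $k$, the formula $w(k)=\cC(Q\bar w)(k)+\cC H(k)$ defines a $C^2$ function of $(x,y)$, which may be differentiated under the integral sign. Both terms tend to zero at infinity, together with their $x$-derivatives. For the first term this follows from H\"older's inequality. For the second it follows from the weak-$*$ convergence of $e_X$ and the uniform limits $\mu\to1$, $\mu_x\to0$. Moreover, for almost every $k$ the equation $A^+v=0$ holds on a countable dense set of points $(x,y)$, and hence everywhere.

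Thus $v(k,\cdot)$ satisfies (\ref{small}) for almost every $k$. By Section 3.3, $w=0$. Then $H=0$ by (\ref{w}), and $h=0$ because $\beta\mu$ has no zeros. By the Hahn--Banach theorem, {\bf at every $T\in\cD_n$ the vectors $V$ span a dense subspace of $\cD_n$}.

\subsection{Density of the spectral data}

Let $Z$ be the closure of $\cR$ in $\cD_n$, and let $T\in Z$. For small $\varepsilon$ the map (\ref{step}) is continuous near $T$ and sends points of $\cR$ to $\cR$. It therefore sends the points of $Z$ near $T$ to $Z$. Composing finitely many such maps, we obtain points
\[
T+\varepsilon(V_1+\dots+V_p)+o(\varepsilon)\in Z .
\]
Real coefficients can be absorbed into the test functions. By Section 5.1, it follows that $\operatorname{dist}(T+\varepsilon D,Z)=o(\varepsilon)$ for every $D\in\cD_n$.

Now let $T_*\in\cD_n$. Ekeland's variational principle \cite{ek74}, applied on the complete metric space $Z$, gives a point $T\in Z$ such that
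\[
\|\tilde T-T_*\|_n\ge\|T-T_*\|_n-\tfrac12\|\tilde T-T\|_n\qquad\text{for all }\tilde T\in Z .
\]
Take $\tilde T=T+\varepsilon(T_*-T)+o(\varepsilon)$ with $\varepsilon>0$, and put $d=\|T-T_*\|_n$. The inequality becomes $\varepsilon d\le\frac12\varepsilon d+o(\varepsilon)$, so $d=0$. Hence $Z=\cD_n$ for all $n\ge8$, that is, {\bf $\cR$ is dense in $\cD$}.

\subsection{Density of the potentials}

We use the direct scattering theorem in the form given by Chen \cite[Section 4]{c26}, which rests on Grinevich's nonsingularity theorem \cite{g97}. For every real $q\in C_c^\infty(\R^2)$ there is a function $T$, with $T(\bar k)=\overline{T(k)}$, such that
\[
|T|\le C(1+|b|+|ab|)^{-3},\qquad \int_{\R^2}q^2\,dx\,dy=8\int|b|\,|T|^2 .
\]
Moreover, at $t=0$ the equation $\db\mu=Te_X\bar\mu$ has a unique solution in $1+C_0$, and for nonreal $k$ this solution satisfies
\begin{equation}\label{heat}
\mu_y-\mu_{xx}-2k\mu_x=q\mu .
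\end{equation}

This $T$ need not lie in $\cD$, so we truncate it. Splitting the integral $IF$ at $|k-l|=1$ gives
\[
M(F)\le C\sup_k\|F\|_{L^4(|l-k|<1)}+C\Big\|\int_\R|F(a+ib)|\,db\Big\|_{L^2(da)} .
\]
For $F=T1_{|k|\ge j}$ both terms tend to zero as $j\to\infty$, by the bound on $T$. Fix $t_0\in\R$. By Section 5.2 we can choose $T_j$ with $T_j\bar e_{(0,0,t_0)}\in\cR$ and $\|T_j-T1_{|k|<j}\|_8\to0$. Then
\[
M(T_j-T)\to0,\qquad \int|b|\,|T_j|^2\to\int|b|\,|T|^2 .
\]

Let $\mu^{(j)}$ and $q_j=u_x$ correspond to $T_j$ at $t=0$. Then $q_j$ is also the potential of a solution (\ref{tau}) at time $t_0$. By (\ref{bound}) and (\ref{mub}), $|\mu^{(i)}-\mu^{(j)}|\le CM(T_i-T_j)$. So $\mu^{(j)}$ converges uniformly in $k,x,y$. The limit has no zeros, and by uniqueness it is $\mu$.

Each pair $(q_j,\mu^{(j)})$ satisfies (\ref{heat}). Hence, for a fixed nonreal $k$, $q_j\mu^{(j)}\to q\mu$ as distributions. By (\ref{energy}), $\limsup\|q_j\|_{L^2}\le\|q\|_{L^2}$. Every weak limit point of $q_j$ therefore equals $q$, and the norm bound makes the convergence strong. Since $C_c^\infty$ is dense in $L^2$, this and Sections 2.2 and 5.2 prove the following.

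\medskip\noindent{\bf Theorem 2.} {\it Every solution with datum in $\cD$ is a limit of the localized solutions (\ref{tau}), uniformly on $\R^3$ and with all derivatives. For each $t_0$, the potentials $u_x(\cdot,\cdot,t_0)$ of the solutions (\ref{tau}) are dense in the real space $L^2(\R^2)$.}

\section{Solutions}

We now carry out one step from $T=0$, with $X_0=0$. Then $u=m=0$, $\Psi=e^S$ and $f=1$. The parameter is any function $g$ that is holomorphic in $\HH$, continuous and $O(|k|^{-\infty})$ on $\overline\HH$, and such that
\[
\omega=1+\Im\int_\infty^kg\,dk>0\quad\text{on }\overline\HH .
\]
Since $|\beta|\le e^{-1}$ there, one example is
\begin{equation}\label{example}
g=\alpha\,\frac{d\beta}{dk},\qquad \omega=1+\Im(\alpha\beta),\qquad \alpha\in\C,\quad0<|\alpha|<e .
\end{equation}

Let $\Sigma_j$ be the union of the sector $|\arg k-\theta_j|\le\pi/4$ and its mirror image, and let $L_j$ be its positively oriented boundary. Then
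\[
E_j=1_{\Sigma_j}(k)+\frac1{2\pi i}\int_{L_j}\frac{e^{S(k)-S(l)}}{k-l}\,dl .
\]
Indeed, moving the contour shows that the right side is entire and differs from $\chi_j$ by $e^SO(1/k)$. These two properties characterize (\ref{E}). Formulas (\ref{eig}), (\ref{eta}) and (\ref{Phidef}) become
\begin{gather}
\psi_j^+=\Im\int_{\Gamma_j}e^{S(k)}g(k)\,dk,\qquad
\psi_j^-=-\frac1{2\pi i}\int_{L_j}e^{-S(l)}\,dl,\label{vac1}\\
\Phi_{ij}=\omega(0)\,\delta_{ij}+\frac1{2\pi}\Re\int_{\Gamma_i}\int_{L_j}
\frac{e^{S(k)-S(l)}}{k-l}\,g(k)\,dl\,dk .\label{vac2}
\end{gather}
The double integral converges absolutely, because the rays of $\Gamma_i$ and $L_j$ meet only at the origin and at nonzero angles.

\medskip\noindent$\bullet$ {\bf Negative times.}
Here $\Gamma_1$ runs from $\infty e^{i\pi/4}$ through $0$ to $\infty e^{3i\pi/4}$, and $L_1$ is the imaginary axis, oriented upwards. With $\phi=\Phi_{11}$, the solution is
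\begin{equation}\label{neg}
u=\frac{2\psi_1^+\psi_1^-}{\phi},\qquad m=\frac{2\phi_y}{\phi},\qquad
\psi_1^-=-\frac1\pi\int_0^\infty e^{ys^2+ts^4/2}\cos(xs)\,ds .
\end{equation}
This is the first iteration of \cite{eh99}, with Pearcey integrals in place of exponentials.

\medskip\noindent$\bullet$ {\bf Positive times.}
Here $\Gamma_1$ and $\Gamma_2$ run from $+\infty$ through $0$ to $i\infty$ and to $-\infty$, respectively. The contour $L_1$ bounds $\{|b|\ge|a|\}$, and $L_2$ bounds $\{a\le-|b|\}$. The solution has the form of the second iteration of \cite{eh99}:
\begin{equation}\label{pos}
u=\frac{2\tau_x}{\tau},\qquad m=\frac{2\tau_y}{\tau},\qquad
\tau=\Phi_{11}\Phi_{22}-\Phi_{12}\Phi_{21}.
\end{equation}
By Theorem 1, $\phi$ and $\tau$ have no zeros, and (\ref{neg}) and (\ref{pos}) are the two halves of one {\bf localized solution}. Its value at $t=0$ is their common limit. Its spectral datum in $\HH$ is $-i\bar g/(2\omega)$. By Section 3.3, $u_x\not\equiv0$ whenever $g\ne0$, and by (\ref{energy})
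\[
\int_{\R^2}u_x^2\,dx\,dy\le4\int_\HH\frac{b\,|g|^2}{\omega^2}\qquad\text{for all }t .
\]

\medskip\noindent$\bullet$ {\bf The KPII equation.}
Replace the phase (\ref{S}) by $S=kx+k^2y+k^3t$. Then (\ref{jost}) and (\ref{um}) are the usual dressing formulas \cite{abf83} for
\begin{equation}\label{kp}
4u_{xt}=u_{xxxx}+6u_xu_{xx}+3u_{yy},
\end{equation}
so that $u_x$ solves KPII. The operators $B^\pm$ become those of KPII, and the formulas for $\Phi_t$ and $E_{jt}$ change accordingly. Neither formula is used in Section 4.3. Sections 2, 3.2, 3.3 and 5 are unchanged.

In Section 4 the directions (\ref{valleys}) become $(0,2\pi/3)$ for $t<0$ and $(\pi/3,\pi)$ for $t>0$. The half-widths $\pi/6$ and $\pi/4$ become $2\pi/9$ and $\pi/3$, and $\zeta$ is defined by $S-S_0=t\zeta^3$. The regions $U_i$ again cover a neighbourhood of infinity in $\overline\HH$. In them $\Re(S-S_0)=-|t||\zeta|^3\cos3(\arg\zeta-\theta_i)$ increases along the same paths, so (\ref{asy}) holds.

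Hence Theorems 1 and 2 hold for (\ref{kp}), with rank one on both half-spaces. In particular, take $\phi=\Phi_{11}$ from (\ref{vac2}), with the new phase and angles and with $g$ from (\ref{example}). Then $u_x=2\partial_x^2\ln|\phi|$ extends smoothly across $t=0$ to a nonzero {\bf real, nonsingular, square integrable solution of KPII}.

\end{document}
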